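\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\rmfamily\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\rmfamily\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{\R^n}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calU}{\mathscr{U}}
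\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\LN}{L^\infty_N(\hat{\Omega})}
\newcommand{\hel}{\hskip2.5pt{\vrule height7pt width.5pt depth0pt}\hskip-.2pt\vbox{\hrule height.5pt width7pt depth0pt}\,}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Germs of singular gradients and the dual of BV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Functions of bounded variation, dual space, Cantor part, Kolmogorov--Burkill integral, continuum hypothesis}
\subjclass[2020]{Primary 26B30, 46E35; Secondary 28A15, 28A75, 03E35}

\begin{abstract}
We describe the dual of $BV(\Omega)$ in ZFC, for every open set $\Omega \subset \Rn$. The singular part of the gradient of $u$, Cantor part included, is integrated against a bounded field that depends on a point and on the germ of $u$ at that point. We compute the norm, find all the representations of a given functional, and show that the space of germs is minimal. We also prove that the representations by set functions, which Mauldin and Fusco--Spector derived from the continuum hypothesis, are independent of ZFC.
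\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a nonempty open subset of $\Rn$, $n \geq 1$, and let $BV(\Omega)$ be the Banach space of functions of bounded variation in $\Omega$, \cite[3.1]{AFP}. The problem of describing its dual is posed in \cite[7.4]{ARCATA}; see also \cite[3.12]{AFP}. The measures that belong to the dual were characterized by N.G. Meyers and W.P. Ziemer \cite{MZ} in the positive case, and by N.C. Phuc and M. Torres \cite{PT} in the signed case. For the subspace $SBV(\Omega)$, representation formulas are due to Th. De Pauw \cite{DP} and to Ph. Bouafia and Th. De Pauw \cite{BD}. For the whole space, N. Fusco and D. Spector \cite{FS} obtained a formula under the continuum hypothesis, by means of a theorem of R.D. Mauldin \cite{M73,M75}, and left open whether this hypothesis is needed. Here we describe the dual of $BV(\Omega)$ in ZFC, and we show that the formula of \cite{FS} cannot be proved in ZFC.

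Write $Du = \nabla u\, \calL^n + D^s u$, with $D^s u$ singular with respect to Lebesgue measure. Since
\[
\|u\|_{BV} = \int_\Omega |u| \, d\calL^n + \int_\Omega |\nabla u| \, d\calL^n + |D^s u|(\Omega),
\]
a member of $BV(\Omega)^*$ splits into two Lebesgue integrals and a functional of $D^s u$. For each fixed $u$, the Radon--Nikod\'ym Theorem gives the latter a density with respect to $|D^s u|$. The difficulty is to assemble these densities into one function. In \cite{BD} this is done for $SBV(\Omega)$ on a space of pairs $(x,[E]_x)$, where $[E]_x$ is the approximate germ at $x$ of a rectifiable set $E$. That construction uses the reference measure $\calH^{n-1}$ and the fact that jump sets have density one. Neither is available for the Cantor part of $Du$.

We borrow from \cite{BD} the idea of gluing on a space of germs, but we take germs of the singular gradients themselves, up to a scalar factor. Thus $u$ and $v$ have the same germ at $x$ if, for some $c \neq 0$,
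\[
|D^s v - c D^s u|(B(x,r)) = o\big(|D^s u|(B(x,r))\big) \quad \text{as } r \to 0.
\]
Each germ $[u]_x$ has a normal line, and the pairs $(x,[u]_x)$ form a fiber space $\hat{\Omega}$ over $\Omega$. Theorem~\ref{main} states that the members of $BV(\Omega)^*$ are exactly the functionals
\begin{equation}
\label{formula}
\vphi(u) = \int_\Omega f u \, d\calL^n + \int_\Omega h \cdot \nabla u \, d\calL^n + \int_\Omega g(x,[u]_x) \cdot dD^s u(x),
\end{equation}
where $f$ and $h$ are bounded on $\Omega$, and $g$ is a bounded normal field on $\hat{\Omega}$. Over jump points our germs are those of \cite{BD}, see Remark~\ref{jump}. The description is complete in the following respects.
\begin{itemize}
\item The norm of $\vphi$ is the least possible value of $\max\{\|f\|_\infty, \|h\|_\infty, \|g\|_\infty\}$.
\item Once $(f,h)$ represents $\vphi$ on $W^{1,1}(\Omega)$, the field $g$ is unique and is given by an explicit limit. The triples that represent $0$ are identified, and $BV(\Omega)^*$ is the direct sum of $W^{1,1}(\Omega)^*$ and the space of bounded normal fields (Corollary~\ref{split}).
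\item The space $\hat{\Omega}$ is minimal: there is a single functional whose field $g$, together with the base point and the normal line, separates almost all germs (Theorem~\ref{minimal}).
\end{itemize}

In \cite{FS} the Cantor part is handled differently, by the Kolmogorov--Burkill integral of a bounded function of Borel sets. Theorem~\ref{indep} shows that, in a Silver extension, some member of $BV(\Omega)^*$ has no representation of that kind. The proof involves only continuous functions $u$, so the obstruction lies in the Cantor part and is distinct from the measurability problems for $\calH^{n-1}$ studied in \cite{DP}. It follows that Mauldin's representation of $C[0,1]^{**}$ is independent of ZFC as well.

Several ingredients come from earlier work. Besides Besicovitch's differentiation theorem, we rely on G. Alberti's rank one theorem \cite{A}, which makes germs agree wherever singular gradients overlap. Lemma~\ref{smooth} is a linear version of the Meyers--Serrin approximation; for related results on prescribing $D^s u$ and on the quotient $BV/W^{1,1}$, see \cite{A,PW}. Lemma~\ref{trace} is the half ball formula for G. Anzellotti's pairing \cite{An}, found in \cite{S,CCDM}. We include proofs of both lemmas in the form that we need.

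\begin{Empty}[Notations]
We mostly follow \cite{AFP}. The closed ball of center $x$ and radius $r$ is $B(x,r)$, the volume of the unit ball of $\R^{n-1}$ is $\balpha(n-1)$, and $\N = \{0,1,2,\dots\}$. We write $\calB(\Omega)$ for the Borel $\sigma$-algebra, $M(\Omega;\R^m)$ for the space of finite $\R^m$-valued Borel measures with the total variation norm, and $\hel$ for restriction. The symbol $o(\cdot)$ refers to $r \to 0$. For $u \in BV(\Omega)$, $f \in L^\infty(\Omega)$ and $h \in L^\infty(\Omega;\Rn)$ we abbreviate
\[
\sigma_u \defeq |D^s u| \quad \text{and} \quad L_{f,h}(u) \defeq \int_\Omega (fu + h \cdot \nabla u) \, d\calL^n .
\]
Finally, $\zeta_{x,r}(y) \defeq \max\{0, 1 - |y-x|/r\}$.
\end{Empty}

\section{Results}

\begin{Empty}
\label{tools}
We recall the two theorems on which the construction rests.
\begin{enumerate}
\item[(A)] Let $\mu$ be a finite positive Borel measure on $\Omega$, and let $\lambda = w\mu + \lambda'$ be the Lebesgue decomposition of $\lambda \in M(\Omega;\R^m)$. For $\mu$-almost every $x$, the balls centered at $x$ have positive $\mu$ measure and
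\[
|\lambda - w(x)\mu|(B(x,r)) = o\big(\mu(B(x,r))\big),
\]
\cite[2.22 and 2.23]{AFP}.
\item[(B)] If $U \in BV(\Omega;\R^2)$, the density of $D^s U$ with respect to $|D^s U|$ is a matrix of rank one $|D^s U|$-almost everywhere, \cite{A}.
\end{enumerate}
As $\int \zeta_{x,r} \, d\mu = r^{-1} \int_0^r \mu(B(x,s)) \, ds$, statement (A) has the following consequence.
\begin{enumerate}
\item[(C)] If $\kappa \in L^1(\mu)$, then $\int \zeta_{x,r} \kappa \, d\mu \big/ \int \zeta_{x,r} \, d\mu \to \kappa(x)$ as $r \to 0$, for $\mu$-almost every $x$.
\end{enumerate}
\end{Empty}

\begin{Empty}[Germs]
\label{germs}
Given $u \in BV(\Omega)$, let $R_u$ be the set of those $x \in \Omega \cap \spt \sigma_u$ at which
\[
\nu_u(x) \defeq \lim_{r \to 0} \frac{D^s u(B(x,r))}{\sigma_u(B(x,r))}
\]
exists and is a unit vector. The set $R_u$ and the map $\nu_u$ are Borel. By \ref{tools}(A), $\sigma_u$ is concentrated on $R_u$ and $D^s u = \nu_u \sigma_u$.

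Let $\calE_x \defeq \{u \in BV(\Omega) : x \in R_u\}$. Suppose that $u \in \calE_x$, $v \in BV(\Omega)$, $c \in \R \setminus \{0\}$, and
\begin{equation}
\label{equiv}
\sigma_{v - cu}(B(x,r)) = o\big(\sigma_u(B(x,r))\big).
\end{equation}
Then $D^s v(B(x,r)) = cD^s u(B(x,r)) + o(\sigma_u(B(x,r)))$ and
\begin{equation}
\label{ratio}
\lim_{r \to 0} \frac{\sigma_v(B(x,r))}{\sigma_u(B(x,r))} = |c|, \qquad v \in \calE_x, \qquad \nu_v(x) = \sign(c)\, \nu_u(x).
\end{equation}
It follows that the existence of $c \neq 0$ satisfying \eqref{equiv} is an equivalence relation on $\calE_x$. We call the class $[u]_x$ the \textbf{germ of $u$ at $x$}, and we put
\[
C_{u,v} \defeq \{x \in R_u \cap R_v : [u]_x = [v]_x\}.
\]
\end{Empty}

\begin{Lemma}
\label{local}
Let $u,v \in BV(\Omega)$.
\begin{enumerate}
\item The set $C_{u,v}$ is Borel, and $\sigma_v \hel C_{u,v}$ is the absolutely continuous part of $\sigma_v$ with respect to $\sigma_u$. In particular, $\sigma_u$ and $\sigma_v$ have the same null sets within $C_{u,v}$.
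\item A positive measure that is absolutely continuous with respect to both $\sigma_u$ and $\sigma_v$ is concentrated on $C_{u,v}$.
\item If $\sigma_u \perp \sigma_v$, then $C_{u,v}$ is empty.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The only number $c$ that can satisfy \eqref{equiv} at $x$ is the limit of the quotients $\nu_u(x) \cdot D^s v(B(x,r)) / \sigma_u(B(x,r))$. Moreover $\sigma_{v-cu}(B(x,r))$ is Borel in $x$, continuous in $c$, and right continuous in $r$. Hence $C_{u,v}$ is Borel.

Write $D^s v = w\sigma_u + \lambda'$ with $\lambda' \perp \sigma_u$, and let $U = (u,v)$. The absolutely continuous part of $D^s U$ with respect to $\sigma_u$ is the restriction of $D^s U$ to a Borel set, and its density has rows $\nu_u$ and $w$. By \ref{tools}(B), $w = c\,\nu_u$ $\sigma_u$-almost everywhere, for some real valued Borel function $c$. Thus $\sigma_v = |c|\sigma_u + |\lambda'|$. At $\sigma_u$-almost every $x$ we have
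\[
\sigma_{v - c(x)u} \leq |D^s v - w(x)\sigma_u| + |c(x)|\,|D^s u - \nu_u(x)\sigma_u|,
\]
and \ref{tools}(A) shows that the right hand side gives $B(x,r)$ a mass $o(\sigma_u(B(x,r)))$. Such a point belongs to $C_{u,v}$ if $c(x) \neq 0$. If $c(x) = 0$ it does not, by \eqref{ratio}. Next, at $|\lambda'|$-almost every $x$, \ref{tools}(A) yields $\sigma_u(B(x,r)) = o(|\lambda'|(B(x,r)))$, so that $x \notin C_{u,v}$, again by \eqref{ratio}. Therefore $\sigma_v \hel C_{u,v} = |c|\sigma_u$. The last assertion follows because $C_{u,v} = C_{v,u}$.

(2) By (1), the restriction of such a measure to $\Omega \setminus C_{u,v}$ is both singular and absolutely continuous with respect to $\sigma_u$.

(3) In this case $\sigma_{v-cu} = \sigma_v + |c|\sigma_u$, which is incompatible with \eqref{equiv}.
\end{proof}

\begin{Empty}[The fiber space $\hat{\Omega}$]
\label{fiber}
We define
\[
\hat{\Omega} \defeq \{(x,[u]_x) : x \in \Omega \text{ and } u \in \calE_x\}.
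\]
A point $\xi = (x,[u]_x)$ has a base point $p(\xi) \defeq x$ and, in view of \eqref{ratio}, a \textbf{normal line} $N(\xi) \defeq \R\,\nu_u(x)$. Each $u \in BV(\Omega)$ provides a section $\gamma_u \colon R_u \to \hat{\Omega}$, $\gamma_u(x) \defeq (x,[u]_x)$.

Let $\hat{\calA}$ be the $\sigma$-algebra of sets $A \subset \hat{\Omega}$ such that $\gamma_u^{-1}(A)$ is $\sigma_u$-measurable for every $u$. We say that $A$ is \textbf{negligible} if $\gamma_u^{-1}(A)$ is $\sigma_u$-null for every $u$. A \textbf{normal field} is an $\hat{\calA}$-measurable map $g \colon \hat{\Omega} \to \Rn$ with $g(\xi) \in N(\xi)$ for all $\xi$. We denote by $\LN$ the space of bounded normal fields, modulo equality outside negligible sets. Its norm is the essential supremum, that is
\[
\|g\|_\infty = \sup \left\{ \|g \circ \gamma_u\|_{L^\infty(\sigma_u)} : u \in BV(\Omega) \right\}.
\]
For $g \in \LN$ and $u \in BV(\Omega)$ we set
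\[
J_g(u) \defeq \int_{R_u} g(x,[u]_x) \cdot dD^s u(x).
\]
\end{Empty}

\begin{Lemma}
\label{linear}
Let $g \in \LN$ and $u \in BV(\Omega)$.
\begin{enumerate}
\item $J_g$ is linear, and $|J_g(u)| \leq \|g\|_\infty \sigma_u(\Omega)$.
\item If $\zeta$ is Lipschitz with compact support in $\Omega$, then $J_g(\zeta u) = \int \zeta \, (g \circ \gamma_u) \cdot \nu_u \, d\sigma_u$.
\item For $\sigma_u$-almost every $x$,
\[
g(x,[u]_x) = \lim_{r \to 0} \frac{J_g(\zeta_{x,r} u)}{\int \zeta_{x,r} \, d\sigma_u} \, \nu_u(x).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The estimate is clear, and homogeneity holds because $\gamma_{cu} = \gamma_u$ for $c \neq 0$. Let $u_3 = u_1 + u_2$ and $\mu = \sigma_{u_1} + \sigma_{u_2}$, and write $D^s u_i = w_i \mu$. On $\{w_i \neq 0\}$ the measures $\mu$ and $\sigma_{u_i}$ have the same null sets. By Lemma~\ref{local}(2), $\gamma_{u_i} = \gamma_{u_j}$ $\mu$-almost everywhere on $\{w_i \neq 0\} \cap \{w_j \neq 0\}$. Hence there is a bounded $\mu$-measurable $G$ that agrees $\mu$-almost everywhere with $g \circ \gamma_{u_i}$ on $\{w_i \neq 0\}$, for $i = 1,2,3$. Then $J_g(u_i) = \int G \cdot w_i \, d\mu$, and $w_3 = w_1 + w_2$.

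(2) We have $D^s(\zeta u) = \zeta D^s u$, so $\gamma_{\zeta u} = \gamma_u$ $\sigma_{\zeta u}$-almost everywhere, by Lemma~\ref{local}(2).

(3) This follows from (2) and \ref{tools}(C), since $g \circ \gamma_u$ is parallel to $\nu_u$.
\end{proof}

\begin{Lemma}
\label{glue}
For every $\Phi \in M(\Omega;\Rn)^*$ there is $g \in \LN$ such that $\|g\|_\infty \leq \|\Phi\|$ and $J_g(u) = \Phi(D^s u)$ for all $u \in BV(\Omega)$.
\end{Lemma}

\begin{proof}
For $u \in \calE_x$ let
\[
q_u(x,r) \defeq \frac{\Phi\big(D^s u \hel B(x,r)\big)}{\sigma_u(B(x,r))} \, \nu_u(x).
\]
If \eqref{equiv} holds, then $\Phi(D^s v \hel B(x,r)) = c\,\Phi(D^s u \hel B(x,r)) + o(\sigma_u(B(x,r)))$. Together with \eqref{ratio}, this gives $q_v(x,r) - q_u(x,r) \to 0$. We may thus define $g(x,[u]_x) \defeq \lim_{r \to 0} q_u(x,r)$ where the limit exists, and $g \defeq 0$ elsewhere. Clearly $g(\xi) \in N(\xi)$ and $|g| \leq \|\Phi\|$.

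Fix $u$. The set function $B \mapsto \Phi(D^s u \hel B)$ is additive and bounded in modulus by $\|\Phi\|\sigma_u$, so it is a measure of the form $\kappa \sigma_u$. By \ref{tools}(A), $g \circ \gamma_u = \kappa \nu_u$ $\sigma_u$-almost everywhere. Hence $g$ is $\hat{\calA}$-measurable, and $J_g(u) = \int \kappa \, d\sigma_u = \Phi(D^s u)$.
\end{proof}

\begin{Lemma}
\label{smooth}
There are linear maps $S_k \colon BV(\Omega) \to W^{1,1}(\Omega)$, $k \geq 1$, with $\|S_k\| \leq 1 + 1/k$ and
\[
\limsup_{k \to \infty} \|u - S_k u\|_{BV} \leq 2\sigma_u(\Omega) \quad \text{for all } u \in BV(\Omega).
\]
Consequently, $\sigma_u(\Omega) \leq \dist(u, W^{1,1}(\Omega)) \leq 2\sigma_u(\Omega)$.
\end{Lemma}

\begin{proof}
Let $(\chi_i)_{i \geq 1}$ be a locally finite smooth partition of unity on $\Omega$, with compact supports. A standard mollifier $\rho$ of radius $\veps$ satisfies $\|\rho * w - w\|_1 \leq \veps |Dw|(\Rn)$. The variations of $\chi_i u$ and $u \nabla \chi_i$ are at most $\|u\|_{BV}$ times a constant depending on $i$. We can therefore choose mollifiers $\rho_{i,k}$ of radius at most $1/k$, independently of $u$, so that
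\[
\|\rho_{i,k} * (\chi_i u) - \chi_i u\|_1 + \|\rho_{i,k} * (u\nabla\chi_i) - u\nabla\chi_i\|_1 \leq 2^{-i} k^{-1} \|u\|_{BV},
\]
and so that the sets $\spt \chi_i + \spt \rho_{i,k}$, $i \geq 1$, form a locally finite family in $\Omega$. Put $S_k u \defeq \sum_i \rho_{i,k} * (\chi_i u)$. As $\sum_i \nabla \chi_i = 0$, we get
\[
\nabla S_k u = \sum_i \rho_{i,k} * (\chi_i Du) + e_k, \quad \text{with} \quad \|S_k u - u\|_1 + \|e_k\|_1 \leq k^{-1}\|u\|_{BV}.
\]
This gives the bound on $\|S_k\|$, as well as
\[
\|u - S_k u\|_{BV} \leq k^{-1}\|u\|_{BV} + 2\sigma_u(\Omega) + \sum_i \|\rho_{i,k} * (\chi_i \nabla u) - \chi_i \nabla u\|_1 .
\]
Each term of the last series tends to $0$ as $k \to \infty$ and is at most $2\int \chi_i |\nabla u| \, d\calL^n$, so the sum tends to $0$. The lower bound on the distance holds because $D^s w = 0$ for $w \in W^{1,1}(\Omega)$.
\end{proof}

We can already identify the functionals that vanish on the Sobolev space.

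\begin{Theorem}
\label{annih}
The map $g \mapsto J_g$ is an isomorphism of $\LN$ onto the annihilator of $W^{1,1}(\Omega)$ in $BV(\Omega)^*$. The norm $\|g\|_\infty$ is the least $C$ such that $|J_g(u)| \leq C\sigma_u(\Omega)$ for all $u$, and $\frac12 \|g\|_\infty \leq \|J_g\| \leq \|g\|_\infty$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{linear}(1), $J_g$ belongs to the annihilator and the constant $C = \|g\|_\infty$ is admissible. By Lemma~\ref{linear}(3), every admissible $C$ is at least $\|g\|_\infty$. Now let $\vphi \in BV(\Omega)^*$ vanish on $W^{1,1}(\Omega)$. Lemma~\ref{smooth} gives $|\vphi(u)| \leq 2\|\vphi\| \sigma_u(\Omega)$. By the Hahn--Banach Theorem, $\vphi(u) = \Phi(D^s u)$ for some $\Phi \in M(\Omega;\Rn)^*$ of norm at most $2\|\vphi\|$, and Lemma~\ref{glue} applies.
\end{proof}

\begin{Empty}[Normal trace of a bounded vector field]
\label{deftrace}
For $h \in L^\infty(\Omega;\Rn)$, $x \in \Omega$ and a unit vector $\nu$, let
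\[
\theta_h(x,\nu) \defeq \lim_{r \to 0} \frac{n}{2\balpha(n-1) r^n} \int_{B(x,r)} \sign\big((y-x) \cdot \nu\big) \, h(y) \cdot \frac{y-x}{|y-x|} \, dy
\]
if the limit exists, and $\theta_h(x,\nu) \defeq 0$ otherwise. This function is bounded, Borel, and odd in $\nu$. Therefore
\[
\tau_h(x,[u]_x) \defeq \theta_h(x,\nu_u(x)) \, \nu_u(x)
\]
defines a member of $\LN$, and $\tau_h(\xi)$ depends only on $p(\xi)$ and $N(\xi)$. When $h$ is continuous, $\tau_h(\xi)$ is the orthogonal projection of $h(p(\xi))$ onto $N(\xi)$.
\end{Empty}

\begin{Lemma}
\label{trace}
If $L_{f,h} + J_g = 0$ on $BV(\Omega)$, then $g = \tau_h$ in $\LN$.
\end{Lemma}

\begin{proof}
For $\zeta$ Lipschitz with compact support in $\Omega$ and $u$ locally summable, put
\[
\Lambda(u,\zeta) \defeq - \int_\Omega u\,(f\zeta + h \cdot \nabla\zeta) \, d\calL^n .
\]
Note that $\Lambda(1,\zeta) = -L_{f,h}(\zeta) = 0$. For $u \in BV(\Omega)$ let $\kappa_u \defeq (g \circ \gamma_u) \cdot \nu_u$. Applying the hypothesis to $\zeta u$ and using Lemma~\ref{linear}(2), we find
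\begin{equation}
\label{pairing}
\Lambda(u,\zeta) = \int \zeta \, h \cdot \nabla u \, d\calL^n + \int \zeta \kappa_u \, d\sigma_u .
\end{equation}
We must show that $\kappa_u(x) = \theta_h(x,\nu_u(x))$ for $\sigma_u$-almost every $x$.

Suppose first that $u$ differs by a constant from the indicator function of a set of finite perimeter. Then $\nabla u = 0$. By De Giorgi's Theorem \cite[3.59]{AFP}, at $\sigma_u$-almost every $x$ the ratio $\sigma_u(B(x,r))/r^{n-1}$ tends to $\balpha(n-1)$, and $u(y)$ agrees with $\frac12 \sign((y-x) \cdot \nu_u(x))$ plus a constant, except on a subset of $B(x,r)$ of volume $o(r^n)$. Thus $\int \zeta_{x,r} \, d\sigma_u = \balpha(n-1) r^{n-1}/n + o(r^{n-1})$ and
\[
\Lambda(u,\zeta_{x,r}) = \frac{1}{2r} \int_{B(x,r)} \sign\big((y-x) \cdot \nu_u(x)\big) \, h(y) \cdot \frac{y-x}{|y-x|} \, dy + o(r^{n-1}).
\]
The claim follows from \eqref{pairing} and \ref{tools}(C).

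For a general $u$, let $u^t \defeq \ind_{\{u > t\}}$ if $t > 0$ and $u^t \defeq \ind_{\{u > t\}} - 1$ if $t < 0$. By the coarea formula \cite[3.40]{AFP}, $u^t \in BV(\Omega)$ for almost every $t$, and
\[
u = \int_\R u^t \, dt, \qquad Du = \int_\R Du^t \, dt, \qquad |Du| = \int_\R \sigma_{u^t} \, dt .
\]
Write $Du = \nu |Du|$ with $\nu$ a Borel unit vector field. The equality $\int \nu \cdot dDu = |Du|(\Omega)$ forces $\nu_{u^t} = \nu$ $\sigma_{u^t}$-almost everywhere, for almost every $t$. By Fubini's Theorem and the first case,
\[
\Lambda(u,\zeta) = \int_\R \Lambda(u^t,\zeta) \, dt = \int_\Omega \zeta(x) \, \theta_h(x,\nu(x)) \, d|Du|(x).
\]
This formula and \eqref{pairing} exhibit two measures that agree on all $\zeta$. Comparing their singular parts proves the claim.
\end{proof}

The description of the dual now follows. We say that a triple $(f,h,g)$ in the space
\[
Y \defeq L^\infty(\Omega) \times L^\infty(\Omega;\Rn) \times \LN,
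\]
normed by $\max\{\|f\|_\infty,\|h\|_\infty,\|g\|_\infty\}$, \textbf{represents} $\vphi$ if \eqref{formula} holds for all $u \in BV(\Omega)$, i.e. if $\vphi = L_{f,h} + J_g$.

\begin{Theorem}
\label{main}
Let $\Omega \subset \Rn$ be a nonempty open set.
\begin{enumerate}
\item Each triple in $Y$ represents a member of $BV(\Omega)^*$ whose norm is at most that of the triple. Each $\vphi \in BV(\Omega)^*$ is represented by a triple of norm $\|\vphi\|$.
\item Let $\vphi \in BV(\Omega)^*$, and let $(f,h)$ be any pair such that $\vphi = L_{f,h}$ on $W^{1,1}(\Omega)$. There is exactly one $g \in \LN$ such that $(f,h,g)$ represents $\vphi$. For every $u \in BV(\Omega)$ and $\sigma_u$-almost every $x$,
\[
g(x,[u]_x) = \lim_{r \to 0} \frac{(\vphi - L_{f,h})(\zeta_{x,r} u)}{\int \zeta_{x,r} \, d\sigma_u} \, \nu_u(x).
\]
\item The triples that represent $0$ are those in
\[
Y_0 \defeq \left\{ (f,h,\tau_h) : L_{f,h} = 0 \text{ on } W^{1,1}(\Omega) \right\}.
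\]
\end{enumerate}
Hence \eqref{formula} defines an isometric isomorphism of $Y/Y_0$ onto $BV(\Omega)^*$.
\end{Theorem}

\begin{proof}
(1) The first assertion follows from Lemma~\ref{linear}(1). The map $u \mapsto (u,\nabla u,D^s u)$ is an isometry of $BV(\Omega)$ into the $\ell^1$ sum of $L^1(\Omega)$, $L^1(\Omega;\Rn)$ and $M(\Omega;\Rn)$. By the Hahn--Banach Theorem, $\vphi(u) = L_{f,h}(u) + \Phi(D^s u)$, where $f$, $h$ and $\Phi$ have norms at most $\|\vphi\|$. Lemma~\ref{glue} provides $g$.

(2) Apply Theorem~\ref{annih} and Lemma~\ref{linear}(3) to $\vphi - L_{f,h}$.

(3) If $(f,h,g)$ represents $0$, then $L_{f,h} = -J_g$ vanishes on $W^{1,1}(\Omega)$, and $g = \tau_h$ by Lemma~\ref{trace}. Conversely, let $L_{f,h}$ vanish on $W^{1,1}(\Omega)$. By (2), some $(f,h,g)$ represents $0$, and again $g = \tau_h$.
\end{proof}

When $\Omega = \Rn$, the condition that defines $Y_0$ reads $f = \operatorname{div} h$. At the cost of fixing a free ultrafilter $\calU$ on $\N$, one can dispense with the quotient. For $T \in W^{1,1}(\Omega)^*$ and $u \in BV(\Omega)$, put $\bar{T}(u) \defeq \lim_{\calU} T(S_k u)$.

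\begin{Corollary}
\label{split}
Each $\vphi \in BV(\Omega)^*$ can be written in exactly one way as $\vphi = \bar{T} + J_g$, with $T \in W^{1,1}(\Omega)^*$ and $g \in \LN$. Moreover,
\[
\max\left\{ \|T\|, \tfrac12 \|g\|_\infty \right\} \leq \|\vphi\| \leq \|T\| + \|g\|_\infty .
\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{smooth}, $\bar{T}$ is an extension of $T$ with the same norm. So $T$ has to be the restriction of $\vphi$ to $W^{1,1}(\Omega)$. For that choice,
\[
|(\vphi - \bar{T})(u)| = \left| \lim\nolimits_{\calU} \vphi(u - S_k u) \right| \leq 2\|\vphi\|\sigma_u(\Omega),
\]
and we conclude by Theorem~\ref{annih}.
\end{proof}

\begin{Remark}
\label{jump}
By the Hahn--Banach Theorem, \eqref{formula} also represents the members of $SBV(\Omega)^*$. Let us compare it with the formula of \cite{BD}. Write the jump part of $Du$ as $j_u \calH^{n-1}$, and let $E = \{|j_u| > \veps\}$. At $\calH^{n-1}$-almost every $x \in E$, the set $E$ has $(n-1)$-dimensional density one and, by \ref{tools}(A),
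\[
|D^s u - a \, \calH^{n-1} \hel E|(B(x,r)) = o(r^{n-1}), \quad \text{where } a = j_u(x) \neq 0 .
\]
Suppose that $v$, $E'$ and $a'$ have the same properties at $x$. Then \eqref{equiv} holds if and only if $a' = ca$ and the symmetric difference of $E$ and $E'$ has density zero at $x$. Hence, at such points, $[u]_x$ amounts to the approximate germ $[E]_x$ of \cite{BD} together with the normal line.
\end{Remark}

\begin{Empty}[Decomposition of $\hat{\Omega}$ into sheets]
\label{sheets}
By Lemma~\ref{smooth}, the space $X \defeq \{D^s u : u \in BV(\Omega)\}$ is isomorphic to $BV(\Omega)/W^{1,1}(\Omega)$, so it is closed in $M(\Omega;\Rn)$. It contains $\zeta D^s u$ for all $\zeta \in C^\infty_c(\Omega)$. By density, it contains $\kappa D^s u$ for all $\kappa \in L^1(\sigma_u)$.

Choose a maximal family $(u_i)_{i \in I}$ in $BV(\Omega)$ such that the measures $\sigma_{u_i}$ are nonzero and mutually singular. The \textbf{sheets} $\Gamma_i \defeq \gamma_{u_i}(R_{u_i})$ are pairwise disjoint, by Lemma~\ref{local}(3). Given $u \in BV(\Omega)$, the Borel sets $\gamma_u^{-1}(\Gamma_i) = C_{u,u_i}$ are thus disjoint, and only countably many have positive $\sigma_u$ measure. Let $B$ be the complement of the union of those. By Lemma~\ref{local}(1), $\sigma_u \hel B$ is singular with respect to every $\sigma_{u_i}$. Since $\ind_B D^s u \in X$, maximality yields $\sigma_u(B) = 0$.

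On $C_{u,u_i}$ we have $\gamma_u = \gamma_{u_i}$, and $\sigma_u$ and $\sigma_{u_i}$ have the same null sets. It follows that $A \subset \hat{\Omega}$ is measurable (respectively negligible) if and only if each $\gamma_{u_i}^{-1}(A)$ is $\sigma_{u_i}$-measurable (respectively $\sigma_{u_i}$-null). In particular, the sheets cover $\hat{\Omega}$ up to a negligible set, and $A \mapsto \sum_i \sigma_{u_i}(\gamma_{u_i}^{-1}(A))$ is a strictly localizable measure on $\hat{\calA}$ whose null sets are the negligible sets. Thus $\hat{\Omega}$ has the structure established in \cite{BD2} for the space of germs of rectifiable sets.
\end{Empty}

\begin{Empty}[Functions built on the Cantor set]
\label{cantor}
In the remaining proofs we assume that $[-1,2]^n \subset \Omega$, as we may after a translation and a dilation. Write $x = (x_1,x')$, and let $K \subset [0,1]$ be the middle third Cantor set. Choose $\chi_1 \in C^\infty_c((-1,2))$ equal to $1$ on $[0,1]$, and a nonnegative $\chi' \in C^\infty_c((0,1)^{n-1})$ such that $\eta \defeq \chi' \calL^{n-1}$ is a probability measure. If $n = 1$, the variable $x'$ is to be omitted. Set $\chi(x) \defeq \chi_1(x_1)\chi'(x')$. To a probability measure $\mu$ on $K$, with distribution function $F_\mu$, we associate $u_\mu(x) \defeq F_\mu(x_1)\chi(x)$. Then $u_\mu \in BV(\Omega)$,
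\[
\nabla u_\mu(x) = F_\mu(x_1) \nabla\chi(x), \quad \text{and} \quad D^s u_\mu = e_1 \, \mu \otimes \eta .
\]
\end{Empty}

\begin{Theorem}
\label{minimal}
The following hold.
\begin{enumerate}
\item There is $\vphi \in BV(\Omega)^*$ such that, whenever $(f,h,g)$ represents $\vphi$, the map $\xi \mapsto (p(\xi),N(\xi),g(\xi))$ is injective outside a negligible set.
\item The map $\xi \mapsto (p(\xi),N(\xi))$ is not injective outside any negligible set.
\end{enumerate}
\end{Theorem}

By (1), if the fields $g$ in Theorem~\ref{main} can always be defined on a quotient of $\hat{\Omega}$ that retains base points and normal lines, then the quotient map is essentially injective. By (2), fields that depend only on the point and on the normal line do not suffice, whatever axioms are added to ZFC.

\begin{proof}
(1) As $BV(\Omega)$ has the cardinality of the continuum, we may take $I \subset [0,1]$ in \ref{sheets}. Let $\beta \colon \Omega \times [0,1] \to [1,2]$ be a Borel injection. Define $g_0(\gamma_{u_i}(x)) \defeq \beta(x,i)\nu_{u_i}(x)$ on $\Gamma_i$, and $g_0 \defeq 0$ off the sheets. By \ref{sheets}, $g_0 \in \LN$ and $|g_0|$ is injective outside a negligible set. Let $\vphi \defeq J_{g_0}$. If $(f,h,g)$ represents $\vphi$, then $g_0 = g - \tau_h$ outside a negligible set, by Theorem~\ref{main}(3). It remains to recall that $\tau_h(\xi)$ is determined by $p(\xi)$ and $N(\xi)$.

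(2) Let $A \subset \hat{\Omega}$ have negligible complement, and let $\mu$ be a nonatomic probability measure on $K$. By Fubini's Theorem there is $s \in K$ such that $(s,x') \in \gamma_{u_\mu}^{-1}(A)$ for $\eta$-almost every $x'$. Let $v \defeq u_{\delta_s}$. We also have $(s,x') \in \gamma_v^{-1}(A)$ for $\eta$-almost every $x'$. So for some $x$, both $\gamma_{u_\mu}(x)$ and $\gamma_v(x)$ lie in $A$. They have the same base point and the same normal line $\R e_1$, and they are distinct by Lemma~\ref{local}(3).
\end{proof}

\begin{Empty}[Kolmogorov--Burkill integrals]
\label{KB}
Let $\Psi \colon \calB(\Omega) \to \Rn$ be bounded and $\lambda \in M(\Omega;\Rn)$. One writes $(K)\int \Psi \cdot d\lambda = \ell$ if, for every $\veps > 0$, there is a finite Borel partition of $\Omega$ all of whose finite Borel refinements $\calP$ satisfy $|\sum_{B \in \calP} \Psi(B) \cdot \lambda(B) - \ell| < \veps$. Under the continuum hypothesis, every member of $M(\Omega;\Rn)^*$ is such an integral, \cite{M73,M75}. The formula deduced from this in \cite[Theorem 1.1]{FS} has an additional term for the jump part. That term vanishes on continuous functions, so the formula implies the following statement.
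\begin{enumerate}
\item[(R)] For every $\vphi \in BV(\Omega)^*$ there are $f \in L^\infty(\Omega)$, $h \in L^\infty(\Omega;\Rn)$ and a bounded $\Psi \colon \calB(\Omega) \to \Rn$ such that, for all continuous $u \in BV(\Omega)$,
\[
\vphi(u) = L_{f,h}(u) + (K)\int \Psi \cdot dD^s u .
\]
\end{enumerate}
We shall refute (R) from a combinatorial principle.
\begin{enumerate}
\item[(S)] For every map $a \mapsto \omega_a$ from $\{0,1\}^\N$ to $\N^\N$, there are $a,b \in \{0,1\}^\N$ such that $\{i : a(i) \neq b(i)\}$ is infinite, and its elements $s_0 < s_1 < \cdots$ satisfy
\[
s_{k+1} \geq \max\{\omega_a(s_k),\omega_b(s_k)\} \quad \text{for all } k \in \N .
\]
\end{enumerate}
\end{Empty}

\begin{Lemma}
\label{silver}
If ZFC is consistent, then so is ZFC $+$ \textup{(S)}.
\end{Lemma}

\begin{proof}
A Silver condition is a partial function $q$ from $\N$ to $\{0,1\}$ whose domain has infinite complement. Let $V$ satisfy the generalized continuum hypothesis, and let $G$ be generic for the countable support product of $\aleph_2$ copies of Silver forcing. This product is proper, satisfies the $\aleph_2$-chain condition, and has the Sacks property; see the discussion of Silver products in \cite{CG} and the references there. In particular, cardinals are preserved, and every member of $\N^\N$ in $V[G]$ is bounded pointwise by one in $V$. Let $a_\alpha \in \{0,1\}^\N$ be the generic sequences, indexed by the ordinals $\alpha < \aleph_2$. By genericity, any two of them differ at infinitely many places.

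For $w \in \N^\N$, call $q$ \textit{$w$-sparse} if $s' \geq w(s)$ whenever $s < s'$ both lie outside the domain of $q$. Every condition has a $w$-sparse extension. By genericity, for each $w \in \N^\N \cap V$ and each $\alpha$, the sequence $a_\alpha$ extends some $w$-sparse condition in $V$.

Now let $a \mapsto \omega_a$ be given in $V[G]$. For each $\alpha$ choose $w_\alpha \in V$ with $w_\alpha \geq \omega_{a_\alpha}$, and then a $w_\alpha$-sparse $q_\alpha \in V$ that $a_\alpha$ extends. There are only $\aleph_1$ such pairs in $V$, so $(w_\alpha,q_\alpha) = (w_\beta,q_\beta)$ for some $\alpha \neq \beta$. The sequences $a_\alpha$ and $a_\beta$ differ only outside the domain of $q_\alpha$, hence they are as required in (S).
\end{proof}

\begin{Theorem}
\label{indep}
If \textup{(S)} holds, then \textup{(R)} fails for every $n \geq 1$ and every nonempty open set $\Omega \subset \Rn$. Consequently, provided ZFC is consistent, the Fusco--Spector representation of $BV(\Omega)^*$ and Mauldin's representation of $C[0,1]^{**}$ are independent of ZFC.
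\end{Theorem}

\begin{proof}
We use the notation of \ref{cantor}, and identify $K$ with $\{0,1\}^\N$ by means of its digits. For $a \in \{0,1\}^\N$, let $\mu_a$ be the probability measure on $K$ under which the digits are independent and the digit of index $i$ equals $a(i)$ with probability $2/3$. Abbreviate $u_a \defeq u_{\mu_a}$ and $\sigma_a \defeq \mu_a \otimes \eta$. The function $u_a$ is continuous, and $D^s u_a = e_1 \sigma_a$. Write $a =^* b$ if $a$ and $b$ differ at finitely many places. In that case $\sigma_a$ and $\sigma_b$ have the same null sets. Otherwise $\sigma_a \perp \sigma_b$, by the strong law of large numbers.

Choose $t \colon \{0,1\}^\N \to [0,1]$ such that $t(a) = t(b)$ if and only if $a =^* b$. For $u \in BV(\Omega)$, let $\lambda_a(u)$ be the absolutely continuous part of $e_1 \cdot D^s u$ with respect to $\sigma_a$, and put
\[
\vphi(u) \defeq \sum_a t(a) \, \lambda_a(u)(\Omega),
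\]
where $a$ runs over a set of representatives for $=^*$. Then $\vphi$ is linear, $|\vphi(u)| \leq \sigma_u(\Omega)$, and $\vphi(u_a) = t(a)$ for every $a \in \{0,1\}^\N$. Assume that $f$, $h$ and $\Psi$ are associated with $\vphi$ as in (R), and let $M$ be a bound for $|\Psi|$.

Let $Z \defeq K \times [0,1]^{n-1}$. Let $\calF_m$ consist of the Borel subsets of $Z$ that depend only on $x'$ and on the digits of $x_1$ of index less than $m$. The algebra $\bigcup_m \calF_m$ generates $\calB(Z)$, and each relatively open subset of $Z$ is the union of an increasing sequence whose $m$th term is in $\calF_m$. If $a$ and $b$ differ at exactly $k$ indices less than $m$, then
\begin{equation}
\label{compare}
\sigma_b \leq 2^k \sigma_a \quad \text{on } \calF_m .
\end{equation}
If $k = 0$, then $\sigma_a = \sigma_b$ on $\calF_m$ and $|F_{\mu_a} - F_{\mu_b}| \leq (2/3)^m$, whence
\begin{equation}
\label{regular}
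|L_{f,h}(u_a) - L_{f,h}(u_b)| \leq C (2/3)^m ,
\end{equation}
with $C$ depending only on $f$, $h$ and $\chi$.

\smallskip
\textit{Step 1. For each $j \geq 1$ there are functions $\omega_{a,j} \in \N^\N$, $a \in \{0,1\}^\N$, with the following property. If $a$ and $b$ differ exactly at the terms of an infinite sequence $s_0 < s_1 < \cdots$, and $s_k \geq \max\{\omega_{a,j}(k),\omega_{b,j}(k)\}$ for all $k$, then
\[
|t(a) - t(b)| \leq (2 + C + 12M)/j .
\]}

Let $\veps = 1/j$. For each $a$, choose a finite Borel partition $\calP_a$ of $\Omega$ whose refinements $\calP$ all satisfy
\begin{equation}
\label{sums}
\Big| t(a) - L_{f,h}(u_a) - \sum_{B \in \calP} (\Psi(B) \cdot e_1) \, \sigma_a(B) \Big| < \veps .
\end{equation}
Let $\pi_a \colon Z \to \calP_a$ send a point to the cell that contains it. There are an integer $m_a$ with $(2/3)^{m_a} \leq \veps$ and an $\calF_{m_a}$-measurable map $\pi'_a \colon Z \to \calP_a$ such that $\sigma_a(\{\pi_a \neq \pi'_a\}) < \veps$. Enclose $\{\pi_a \neq \pi'_a\}$ in a relatively open set $U_a \subset Z$ with $\sigma_a(U_a) < \veps$, and write $U_a$ as an increasing union of sets $U_a^m \in \calF_m$. Choose $\omega_{a,j}(k) \geq m_a$ so large that
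\[
\sigma_a(U_a \setminus U_a^m) \leq 4^{-k-1}\veps \quad \text{whenever } m \geq \omega_{a,j}(k).
\]

Let $a$ and $b$ be as in the statement of this step. By \eqref{compare},
\[
\sigma_b(U_a) = \sigma_b(U_a^{s_0}) + \sum_{k \geq 0} \sigma_b(U_a^{s_{k+1}} \setminus U_a^{s_k}) \leq \veps + \sum_{k \geq 0} 2^{k+1} 4^{-k-1} \veps = 2\veps .
\]
Symmetrically, $\sigma_a(U_b) \leq 2\veps$. So $U \defeq U_a \cup U_b$ has measure at most $3\veps$ for both $\sigma_a$ and $\sigma_b$. Off $U$, the map $(\pi_a,\pi_b)$ coincides with $(\pi'_a,\pi'_b)$. The latter is $\calF_{s_0}$-measurable, and therefore has the same distribution under $\sigma_a$ and under $\sigma_b$. Consequently, the coarsest common refinement $\calP$ of $\calP_a$ and $\calP_b$ satisfies
\[
\sum_{B \in \calP} |\sigma_a(B) - \sigma_b(B)| \leq 2\sigma_a(U) + 2\sigma_b(U) \leq 12\veps .
\]
Applying \eqref{sums} to $a$ and to $b$ with this partition, and \eqref{regular} with $m = s_0$, completes the step.

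\smallskip
\textit{Step 2. We contradict \textup{(S)}.} Put $\omega_a(0) \defeq 0$ and, for $m \geq 1$,
\[
\omega_a(m) \defeq \max \left\{ \omega_{c,j}(k) : 1 \leq j \leq m, \ 0 \leq k \leq m, \ c(i) = a(i) \text{ for all } i > m \right\}.
\]
The maximum is taken over a finite set. Let $a$, $b$ and $s_0 < s_1 < \cdots$ be provided by (S). Fix $j \geq 1$, and let $c$ agree with $a$ up to the index $s_j$ and with $b$ beyond it. Then $a$ and $c$ differ exactly at the indices $s'_k \defeq s_{j+k+1}$, $k \geq 0$. The integer $m = s_{j+k}$ is at least $j+k$, and $c$ agrees with $b$ beyond $m$. Therefore
\[
s'_k \geq \max\{\omega_a(m),\omega_b(m)\} \geq \max\{\omega_{a,j}(k),\omega_{c,j}(k)\}.
\]
Since $t(c) = t(b)$, Step 1 applied to $a$ and $c$ gives $|t(a) - t(b)| \leq (2 + C + 12M)/j$. As $j$ is arbitrary, $t(a) = t(b)$. This is absurd, because $a$ and $b$ differ at infinitely many places. Hence (R) fails.

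\smallskip
The same argument, with $n = 1$ and without the term $L_{f,h}$, shows that under (S) some continuous linear functional on the space of finite signed measures on $[0,1]$ is not the Kolmogorov--Burkill integral of a bounded set function. Both representations thus fail in the model of Lemma~\ref{silver}, whereas both hold under the continuum hypothesis, by \cite{FS} and \cite{M73}.
\end{proof}

\end{document}
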